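\documentclass[twoside,12pt]{article}

\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\ca{{\cal A}}
\def\ch{{\cal O}}
\def\br{{\bf r}}
\def\id{{\mathrm{id}}}
\def\mc{{\mathbb C}}
\def\mq{{\mathbb Q}}
\def\ot{\otimes}
\def\oslqn{\ch(SL_q(N))}
\def\ooqn{\ch(O_q(N))}
\def\ospqn{\ch(Sp_q(N))}
\def\osoqn{\ch(SO_q(N))}

\begin{document}
\title{Conjugation coinvariants in FRT-bialgebras\\
via a diagonal automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantized coordinate algebra $\ch$ of a classical group has two
conjugation coactions $\alpha,\beta$ on its FRT-bialgebra $\ca$.
Domokos and Lenagan proved that the two sets of coinvariants are
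commutative graded subalgebras, which for generic $q$ are finitely
generated and have equal Hilbert series. A short proof of their theorem
is given. Rescaling the rows of the matrix of generators defines an
automorphism of $\ca$, and a check on the generators shows that it takes
the $\alpha$-coinvariants onto the $\beta$-coinvariants. Hence only
$\alpha$ has to be studied, and the equality of Hilbert series is
strengthened to an isomorphism of graded algebras that needs neither
cosemisimplicity nor coquasitriangularity.
\end{abstract}

\medskip
\noindent 2020 Mathematics Subject Classification. 16T05, 16T20, 20G42

\noindent Keywords: coinvariant, adjoint coaction, FRT-bialgebra,
square of the antipode, finite generation

\bigskip

Let $k$ be a field, and let $\pi:\ca\to\ch$ be a bialgebra homomorphism
from a bialgebra $\ca$ over $k$ to a Hopf algebra $\ch$ with antipode
$S$. Write $\bar a$ for $\pi(a)$. Conjugation of matrices has two
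analogues $\alpha,\beta:\ca\to\ca\ot\ch$ in this setting. In Sweedler
notation they are
\[
\alpha(a)=\sum a_2\ot \bar a_3S(\bar a_1),\qquad
\beta(a)=\sum a_2\ot S(\bar a_1)\bar a_3 .
\]
Their sets of {\em coinvariants} are
$\ca^{\alpha}:=\{a\mid\alpha(a)=a\ot1\}$ and
$\ca^{\beta}:=\{a\mid\beta(a)=a\ot1\}$.
Suppose that $\ch$ is one of $\oslqn$, $\ooqn$, $\ospqn$, and that $\ca$
is its FRT-bialgebra. The main theorem of Domokos and Lenagan,
\cite[Theorem 4.2]{dl}, says that $\ca^{\alpha}$ and $\ca^{\beta}$ are
commutative graded subalgebras, and that, under a condition on $q$ which
makes $\ch$ cosemisimple, they are finitely generated and have the same
Hilbert series. Our purpose is to simplify the proof of this result.

In \cite{dl} the two coactions are treated in parallel. The Hilbert series
are then compared by building an isomorphism of comodules out of a
universal $r$-form and counting multiplicities; this isomorphism does not
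in general respect products of coinvariants. The later paper \cite{dl3}
finds explicit generators and relations, but depends on the Peter--Weyl
decomposition of $\ca$ and on classical invariant theory. It also handles
$\beta$ by a parallel analysis.

Here we remove $\beta$ from the problem at the start. Each set of
coinvariants is the equalizer of two algebra homomorphisms, so the two
sets can be compared by a calculation on the generators $x_{ij}$ of $\ca$.
This shows that an automorphism of the form $x_{ij}\mapsto d_ix_{ij}$
maps $\ca^{\alpha}$ onto $\ca^{\beta}$. The comodule isomorphism and the
count of multiplicities are no longer needed, nor is the invariance of the
$r$-form under $S^2$. What remains is to prove that $\ca^{\alpha}$ is
commutative and finitely generated. For this we use the known arguments,
those of Cohen and Westreich \cite{cw} and of Hilbert, each of which now
takes a few lines.

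The rescaling has precedents. Twisting by an element that implements
$S^2$ is the standard way to turn traces into quantum traces, see Drinfeld
\cite{d} and, in the present context, \cite{dl3}. When $\ca=\ch$ is
coquasitriangular, a linear isomorphism between the two sets of
coinvariants is given in \cite{cw}. Closest to our argument is a remark of
M\'esz\'aros \cite{m}: in type $A$, where generators are known from
\cite{dl1}, the adjoint coinvariants are the image of the cocommutative
elements under an automorphism. The point made here is that this can be
seen in all types, before anything is known about the structure of the
coinvariants.

The first two sections are self-contained, and hold for any $\pi$ as
above. The last section recalls the standard properties of the classical
quantum groups and deduces the theorem. No result of \cite{dl} is assumed.

\section{The two coinvariant algebras are isomorphic}\label{iso}

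Although $\alpha$ and $\beta$ need not be multiplicative, the following
three maps $\ca\to\ca\ot\ch$ are algebra homomorphisms:
\[
\rho(a)=\sum a_1\ot\bar a_2,\qquad
\lambda(a)=\sum a_2\ot\bar a_1,\qquad
\mu(a)=\sum a_2\ot S^2(\bar a_1).
\]
The next lemma is stated in \cite[Proposition 4.1]{dl}, and goes back to
\cite{cz,dl1} for $\ca=\ch$. We give a direct proof.

\begin{lemma}\label{equalizer}
We have $\ca^{\alpha}=\ker(\rho-\lambda)$ and
$\ca^{\beta}=\ker(\rho-\mu)$. In particular, both sets are subalgebras of
$\ca$.
\end{lemma}

\begin{proof}
Define linear operators on $\ca\ot\ch$ by
\[
\Phi(a\ot h)=\sum a_2\ot hS(\bar a_1),\qquad
\Psi(a\ot h)=\sum a_2\ot S(\bar a_1)h .
\]
By the antipode axioms, they have the left inverses
$a\ot h\mapsto\sum a_2\ot h\bar a_1$ and
$a\ot h\mapsto\sum a_2\ot S^2(\bar a_1)h$, respectively, so they are
injective. Now $\Phi\rho=\alpha$ and $\Psi\rho=\beta$, while
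\begin{align*}
\Phi\lambda(a)&=\sum a_3\ot\bar a_1S(\bar a_2)=a\ot1,\\
\Psi\mu(a)&=\sum a_3\ot S(\bar a_2)S^2(\bar a_1)
=\sum a_3\ot S\bigl(S(\bar a_1)\bar a_2\bigr)=a\ot1 .
\end{align*}
Thus $\alpha(a)-a\ot1=\Phi(\rho-\lambda)(a)$ and
$\beta(a)-a\ot1=\Psi(\rho-\mu)(a)$, and the result follows.
\end{proof}

The two equalizers differ only by $S^2$, which can be absorbed in a
rescaling of the generators.

\begin{proposition}\label{rescale}
Let $\ca$ be generated as an algebra by elements $x_{ij}$,
$1\le i,j\le N$, with $\Delta(x_{ij})=\sum_lx_{il}\ot x_{lj}$. Suppose
that there are non-zero scalars $d_1,\dots,d_N$ and an algebra
automorphism $\theta$ of $\ca$ such that
\[
S^2(\bar x_{ij})=d_i^{-1}d_j\,\bar x_{ij}
\quad\mbox{and}\quad
\theta(x_{ij})=d_i\,x_{ij}.
\]
Then $\theta(\ca^{\alpha})=\ca^{\beta}$.
\end{proposition}

\begin{proof}
We have
\begin{align*}
\rho\theta(x_{ij})&=\sum_l d_ix_{il}\ot\bar x_{lj}
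=(\theta\ot\id)\rho(x_{ij}),\\
\mu\theta(x_{ij})&=\sum_l d_ix_{lj}\ot d_i^{-1}d_l\,\bar x_{il}
=(\theta\ot\id)\lambda(x_{ij}).
\end{align*}
All the maps involved are algebra homomorphisms, so these equalities hold
on the whole of $\ca$. Hence
$(\rho-\mu)\theta=(\theta\ot\id)(\rho-\lambda)$. Take kernels and apply
Lemma~\ref{equalizer}.
\end{proof}

\section{Commutativity and finite generation}\label{alpha}

In this section only $\alpha$ appears. The first calculation is the
untwisted case of the one in \cite{cw} and \cite{dl}.

\begin{lemma}\label{comm}
Suppose that $\br$ is a bilinear form on $\ch$, with convolution inverse
$\br^{-1}$, such that
\begin{equation}\label{eq:r}
ba=\sum\br(\bar a_1,\bar b_1)\,a_2b_2\,\br^{-1}(\bar a_3,\bar b_3)
\quad\mbox{for all }a,b\in\ca .
\end{equation}
Then $\ca^{\alpha}$ is commutative.
\end{lemma}

\begin{proof}
Let $a,b\in\ca^{\alpha}$. Applying $(\pi\ot\id)\Delta$ to the first tensor
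factor of $\rho(a)=\lambda(a)$ gives
$\sum\bar a_1\ot a_2\ot\bar a_3=\sum\bar a_2\ot a_3\ot\bar a_1$, and the
same holds for $b$. So \eqref{eq:r} becomes
$ba=\sum\br^{-1}(\bar a_1,\bar b_1)\,\br(\bar a_2,\bar b_2)\,a_3b_3=ab$.
\end{proof}

Recall that $\ch$ is {\em cosemisimple} when all its comodules are
semisimple; then every surjection of comodules splits.

\begin{lemma}\label{fingen}
Suppose that $\ca=\ca_0\oplus\ca_1\oplus\cdots$ is a graded algebra, with
$\ca_0=k$ and $\Delta(\ca_n)\subseteq\ca_n\ot\ca_n$. Then $\ca^{\alpha}$
is a graded subalgebra. If $\ca$ is left noetherian and $\ch$ is
cosemisimple, then $\ca^{\alpha}$ is finitely generated.
\end{lemma}

\begin{proof}
The first claim holds since $\alpha(\ca_n)\subseteq\ca_n\ot\ch$. The map
$\alpha$ is a coaction: $(\id\ot\varepsilon)\alpha=\id$, and both
$(\alpha\ot\id)\alpha$ and $(\id\ot\Delta)\alpha$ send $a$ to
$\sum a_3\ot\bar a_4S(\bar a_2)\ot\bar a_5S(\bar a_1)$. Right
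multiplication by any $c\in\ca^{\alpha}$ is a comodule map, because
\begin{equation}\label{eq:mult}
\alpha(ac)=\sum(a_2\ot\bar a_3)\,\alpha(c)\,(1\ot S(\bar a_1))
=\alpha(a)(c\ot1).
\end{equation}

The homogeneous coinvariants of positive degree generate a left ideal $I$
of $\ca$, and finitely many of them, say $c_1,\dots,c_p$, suffice. The
surjection of comodules
\[
\ca^{\oplus p}\longrightarrow I,\qquad
(f_1,\dots,f_p)\mapsto f_1c_1+\dots+f_pc_p,
\]
splits, and a splitting takes coinvariants to coinvariants. So a
homogeneous coinvariant of degree $n>0$ can be written as $\sum_if_ic_i$
with all $f_i\in\ca^{\alpha}$. Passing to homogeneous components, we may
take the $f_i$ to be homogeneous of degree less than $n$. By induction on
$n$, the elements $c_1,\dots,c_p$ generate $\ca^{\alpha}$.
\end{proof}

\begin{remark}
{\rm The last paragraph is Hilbert's argument. It applies to any degree
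preserving coaction of a cosemisimple Hopf algebra on a connected graded
left noetherian algebra, as long as right multiplication by each
coinvariant is a comodule map. This condition is the right weak
multiplicativity of \cite{dl}. On passing to the opposite algebra, the
same paragraph therefore proves the general finiteness theorem
\cite[Theorem 3.5]{dl}, without introducing the Haar functional.}
\end{remark}

\section{Coinvariants of the classical quantum groups}\label{frt}

Now let $k=\mc$, and let $q\in\mc^*$ be not a root of unity. Let $R$ be
the R-matrix of the vector representation of type ${\mathfrak{sl}}_N$,
${\mathfrak{so}}_N$ or ${\mathfrak{sp}}_N$, as in \cite{rtf} and
\cite[9.2, 9.3]{ks}. The {\em FRT-bialgebra} $\ca$ has generators
$x_{ij}$, $1\le i,j\le N$, and relations
\begin{equation}\label{eq:frt}
\sum_{s,t}R^{ji}_{st}\,x_{sm}x_{tn}
=\sum_{s,t}x_{is}x_{jt}\,R^{ts}_{mn},
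\end{equation}
with $\Delta(x_{ij})=\sum_lx_{il}\ot x_{lj}$. Setting $\deg x_{ij}=1$
gives a grading as in Lemma~\ref{fingen}. The Hopf algebra $\ch$, namely
$\oslqn$, $\ooqn$ or $\ospqn$, is $\ca/\langle Q-1\rangle$. Here $Q$ is
the quantum determinant in the first case, and the quadratic central
group-like element in the other two. We take $\pi$ to be the quotient map.

Put $i':=N+1-i$. We use the following standard facts, none of which
concerns coinvariants. The first is read off from the explicit formulae
for $R$ and $S$, and the other three are the ones quoted in \cite{dl}.

\begin{itemize}
\item[(a)] See \cite{rtf} or \cite[9.2, 9.3]{ks}. For $\oslqn$, the entry
$R^{ij}_{st}$ vanishes unless $\{s,t\}=\{i,j\}$, and
$S^2(\bar x_{ij})=q^{2(i-j)}\bar x_{ij}$. For $\ooqn$ and $\ospqn$, the
entry $R^{ij}_{st}$ vanishes unless $\{s,t\}=\{i,j\}$ or $(j,t)=(i',s')$,
and $S(\bar x_{ij})=g_ig_j^{-1}\bar x_{j'i'}$, where the non-zero scalars
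$g_i$ are the antidiagonal entries of the matrix of the metric.

\item[(b)] There is a universal $r$-form $\br$ on $\ch$ whose pullback
along $\pi$ is a universal $r$-form on $\ca$,
\cite[10.1.2, Theorem 9]{ks}. In particular, \eqref{eq:r} holds.

\item[(c)] The algebra $\ca$ is left noetherian, \cite{bg}.

\item[(d)] The Hopf algebra $\ch$ is cosemisimple when $q$ is
transcendental over $\mq$, \cite{h}. The Hopf algebra $\oslqn$ is
cosemisimple whenever $q$ is not a root of unity, see \cite{pw} or
\cite[Chapter 11]{ks}.
\end{itemize}

The following is \cite[Theorem 4.2]{dl}, with a stronger conclusion and a
weaker hypothesis in part (iv).

\begin{theorem}\label{main}
Suppose that $q\in\mc^*$ is not a root of unity, that $\ch$ is one of
$\oslqn$, $\ooqn$, $\ospqn$, and that $\ca$ is its FRT-bialgebra. Then
\begin{itemize}
\item[(i)] $\ca^{\alpha}$ and $\ca^{\beta}$ are graded subalgebras of
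$\ca$;
\item[(ii)] they are commutative;
\item[(iii)] they are finitely generated, if $q$ is transcendental over
$\mq$ or $\ch=\oslqn$;
\item[(iv)] they are isomorphic as graded algebras, and so have the same
Hilbert series.
\end{itemize}
\end{theorem}

\begin{proof}
For $\ca^{\alpha}$, parts (i)--(iii) follow from Lemmas~\ref{comm} and
\ref{fingen}, by (b), (c) and (d).

Set $d_i:=q^{-2i}$ for $\oslqn$. In the other two cases set
$d_i:=g_{i'}/g_i$, so that $d_id_{i'}=1$. By (a) we have
$S^2(\bar x_{ij})=d_i^{-1}d_j\bar x_{ij}$, and $d_sd_t=d_id_j$ whenever
$R^{ji}_{st}\neq0$. Thus the substitution $x_{ij}\mapsto d_ix_{ij}$
multiplies both sides of \eqref{eq:frt} by $d_id_j$, and so defines a
graded automorphism $\theta$ of $\ca$. Proposition~\ref{rescale} gives
$\theta(\ca^{\alpha})=\ca^{\beta}$. This proves (iv), and carries
(i)--(iii) over to $\ca^{\beta}$.
\end{proof}

\begin{remark}
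{\rm For $\oslqn$, the automorphism $\theta$ multiplies the principal
quantum minor $[J|J]$ by $q^{-2w(J)}$, where $w(J)=\sum_{j\in J}j$. It
therefore sends the generators $\sum_{|J|=n}[J|J]$ of $\ca^{\alpha}$ to
the generators $\sum_{|J|=n}q^{-2w(J)}[J|J]$ of $\ca^{\beta}$, which
accounts for the weights found in \cite{dl1}.}
\end{remark}

\begin{remark}
{\rm Parts (i) and (iv) depend only on (a), so they hold with $\ch$
replaced by any quotient Hopf algebra. In particular, (iv) is true for
$\osoqn$, for which \cite[Remark 4.3]{dl} records only (i) and (iii). On
the other hand, $\theta$ compares only the coinvariants. We have not
reproved \cite[Proposition 2.1]{dl}, that $\alpha$ and $\beta$ are
isomorphic as coactions, since the theorem does not require it.}
\end{remark}

\end{document}
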